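# FREE FIELDS OF ROTATIONAL HYPER–KÄHLER METRICS AND THE ATIYAH–HITCHIN SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-dimensional hyper–Kähler metrics with a rotational isometry are governed by the continual Toda equation. We determine which of them are given by a convergent free field expansion near a possibly singular line of finite area. Such an expansion exists if and only if the flux of the Toda field is a positive real analytic function along the line, and the free field is then unique. In particular the Atiyah–Hitchin metric has a free field realization, contrary to the conclusion of Bakas and Sfetsos. We obtain its free field in terms of theta functions and show that it approaches that of Taub–NUT, with exponentially small corrections.

## 1. Introduction

A 4-dim hyper–Kähler metric with a Killing vector field is determined by one function of three variables. If the Killing field preserves the three complex structures this function is harmonic, and the complete metrics with such a circle action are known [1]. If it rotates them, the metric can be written away from the fixed points as [2]

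$$ds^2=\Psi_z^{-1}(d\tau-\Psi_y\,dx+\Psi_x\,dy)^2+\Psi_z\left(dz^2+e^\Psi(dx^2+dy^2)\right).\tag{1.1}$$

Here $\Psi$ solves the continual Toda equation

$$\partial_+\partial_-\Psi+\lambda^2\,\partial_z^2e^\Psi=0,\qquad q_\pm=\tfrac12(y\pm ix),\tag{1.2}$$

with $\lambda=1$. The parameter $\lambda$ only serves to organize expansions.

Equation (1.2) is the large $N$ limit of the $SU(N)$ Toda system, whose solutions are expressed through free fields by the Leznov–Saveliev formula [3]. For finite $N$, the solutions of finite area near an isolated singularity have also been classified by holomorphic data [4]. Saveliev extended the formula to (1.2), where it becomes an infinite series [5]. One must then ask when the series converges and which solutions it reaches.

Bakas and Sfetsos [6] found the free fields of the Eguchi–Hanson and Taub–NUT metrics. They concluded that the Atiyah–Hitchin metric has none, and attributed this to the topology of the group of area preserving diffeomorphisms. Bakas later proposed that a Toda theory on a Riemann surface would be needed instead [7]. Related work includes other series solutions of (1.2) [8], boundary value problems [9], and asymptotic expansions of Kähler–Einstein metrics with a constant cone angle [10]. We know of no earlier criterion for the existence of a free field realization.

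To state the results, call

$$y<y_0,\qquad x\in\mathbb R/2\pi\mathbb Z,\qquad |z-z_0|<\delta$$

a *tube* around $z_0$. Its *axis* is the line $w=0$, where $w=e^{y+ix}$. Tubes will be shrunk whenever convenient. Equation (1.2) is invariant under holomorphic changes of coordinate, with $e^\Psi dq_+dq_-$ held fixed. Thus a potential that behaves like $|w|^{2\beta}$ in the coordinate $w$ has $\Psi=(2\beta+2)y+O(1)$ on the tube.

A solution has *finite area* if $\int e^\Psi dx\,dy\,dz<\infty$. Its average over $x$ obeys $\partial_y^2\langle\Psi\rangle=-\partial_z^2\langle e^\Psi\rangle$, so the *flux*

$$a(z)=\lim_{y\to-\infty}\partial_y\langle\Psi\rangle\tag{1.3}$$

then exists as a distribution in $z$. A *free field realization at $z_0$* is a free field whose Saveliev series (2.4) converges to $\Psi$ on some tube around $z_0$. Convergence always means convergence at $\lambda=1$, in $C^2$ on compact sets. We prove the following.

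**(A)** *The series of a smooth free field converges on some tube around $z_0$ if and only if the free field is analytic in $z$ at $z_0$.*

**(B)** *Let $\Psi$ be a smooth real solution of finite area on a tube around $z_0$, with $\Psi_z\ne0$ as (1.1) requires. It has a free field realization at $z_0$ if and only if its flux is a positive real analytic function near $z_0$. The free field is unique. The condition $\Psi_z\neq0$ may be replaced by boundedness of $\Psi-a(z)y$.*

**(C)** *The Atiyah–Hitchin metric has a free field realization along the zeros of $e^\Psi$ examined in [6]. Its free field is given by (5.8) and (5.9).*

In the first form of (B) no asymptotic behaviour is assumed. The cone angle $\pi a(z)$ may have any size and may vary along the axis.

In section 2 we define the series and turn it into an integral equation. In section 3 we prove (A), with an explicit domain of convergence, and in section 4 we prove (B). Section 5 treats the Atiyah–Hitchin metric and identifies the step that fails in [6]. Section 6 contains our conclusions.

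## 2. Free fields of the continual Toda equation

The continual Lie algebra of [5] is $\mathbb Z$-graded. It is generated by its components of degree $0$ and $\pm1$, each a copy of the smooth functions of $z$, with

$$[H(f),H(g)]=0,\quad [H(f),X^\pm(g)]=\mp X^\pm(f''g),\quad [X^+(f),X^-(g)]=H(fg).\tag{2.1}$$

The normalized highest weight states satisfy $X^+|z\rangle=0$, $\langle z|X^-=0$ and $H(f)|z\rangle=f(z)|z\rangle$.

A *free field* on a tube is a sum $\Psi_0=\Psi^+(q_+,z)+\Psi^-(q_-,z)$, where

$$\Psi^+(q,z)=a(z)\,q+h(e^{2q},z),\qquad \Psi^-(q,z)=\overline{\Psi^+(\bar q,z)}.\tag{2.2}$$

Here $a>0$ and $h$ are smooth, $h(w,z)$ is holomorphic in $w$ on a disc about $0$, and $h(0,z)$ is real. The free field is *analytic* if $a$ and $h$ extend holomorphically in $z$ to a disc about $z_0$. The Eguchi–Hanson and Taub–NUT fields of [6] have $a=2$, with $h$ independent of $w$.

Define power series $M_\pm$ in $\lambda$ by

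$$\partial_\pm M_\pm=\lambda M_\pm X^\pm(e^{\Psi^\pm}),\qquad M_\pm\to1\ \text{ as }\ {\rm Re}\,q_\pm\to-\infty,\tag{2.3}$$

integrating along horizontal half-lines. Saveliev's series is

$$\Psi=\Psi_0+\partial_z^2\log\langle z|M_+^{-1}M_-|z\rangle=\sum_{n\ge0}\lambda^{2n}\Psi_n .\tag{2.4}$$

Each $\Psi_n$ is built from iterated integrals of products of $z$-derivatives of $e^{\Psi^\pm}$, and these converge because $a>0$. The construction is covariant under changes of coordinate if $e^{\Psi^\pm}dq_\pm$ are treated as 1-forms.

We claim that, order by order in $\lambda$,

$$\Psi=\Psi_0-\lambda^2\,\partial_z^2\int_{-\infty}^{q_+}\!\!\int_{-\infty}^{q_-}e^{\Psi}\,dq_+'\,dq_-' ,\tag{2.5}$$

with $q_\pm$ regarded as independent variables. The argument is that of [3].

First take finite base points, and replace $e^{\Psi^\pm}$ by functions $F_\pm$ that are polynomial in $q_\pm$. Everything is then algebraic, and the Campbell–Hausdorff formula gives a unique formal factorization

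$$G\equiv M_+^{-1}M_-=N_-\,e^{H(\Gamma)}N_+ .$$

Here $\log N_+$ has positive degree, and $\log N_-=X^-(n)+{}$terms of lower degree. Hence $\langle z|G|z\rangle=e^{\Gamma}$. The equations $\partial_+G=-\lambda X^+(F_+)G$ and $\partial_-G=\lambda GX^-(F_-)$ become

$$N_-^{-1}\partial_+N_-+H(\partial_+\Gamma)+e^{H}(\partial_+N_+)N_+^{-1}e^{-H}=-\lambda N_-^{-1}X^+(F_+)N_-,$$

$$e^{-H}N_-^{-1}(\partial_-N_-)e^{H}+H(\partial_-\Gamma)+(\partial_-N_+)N_+^{-1}=\lambda N_+X^-(F_-)N_+^{-1}.$$

Degree $0$ of the first and degree $-1$ of the second give

$$\partial_+\Gamma=-\lambda F_+n,\qquad \partial_-n=\lambda F_-e^{\Gamma''}.$$

Since $\Gamma=0$ at the base point of $q_+$ and $n=0$ at that of $q_-$, we obtain $\Gamma=-\lambda^2\iint F_+F_-e^{\Gamma''}$.

At each order this identity is continuous in $F_\pm$ and finitely many of their $z$-derivatives. It therefore extends to $F_\pm=e^{\Psi^\pm}$ by polynomial approximation, and to base points at $-\infty$ by dominated convergence. This proves (2.5). In particular (2.4) solves (1.2) formally, and its terms are real and periodic in $x$. No decomposition of an actual group of diffeomorphisms is needed.

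## 3. Convergence of the free field expansion

**(i) A majorant.** One estimate, of the type used in Nagumo's proof of the Cauchy–Kovalevskaya theorem [11], will serve throughout. Let $U\subset\mathbb C^2$ be open. For $p=(p_+,p_-)\in U$ let $\Delta_p\subset U$ be one of the following:

- (a) the product of the horizontal half-lines ending at $p_\pm$, or of the segments $[0,p_\pm]$;
- (b) the triangle with vertices $(p_+,p_-)$, $(p_+,p_+)$, $(p_-,p_-)$.

Let $\mathcal If(p)$ be the integral of $f\,dp_+\wedge dp_-$ over $\Delta_p$, oriented so that $\partial_{p_+}\partial_{p_-}\mathcal If=f$. Let $D$ be a disc in the $z$-plane, and let $d(z)$ be the distance to its boundary. Suppose that $F$ is holomorphic on $U\times D$ and $|F|\le\omega(p_+)\omega(p_-)$. Measure lengths with $\omega(p)|dp|$. In case (a) let $\ell^2$ be the product of the lengths of the two paths, and in case (b) let $\ell$ be the length of $[p_-,p_+]$.

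Then the formal solution $u=\sum_{n\ge1}\lambda^{2n}u_n$ of $u=\lambda^2\partial_z^2\,\mathcal I(Fe^u)$ satisfies

$$|u_n|\le c_n\,\xi^n,\qquad c_n=\frac{n^{n-1}}{n!},\qquad \xi=\frac{2e^2\ell^2}{d^2}.\tag{3.1}$$

To see this, integrate in arclength. In both cases

$$\int_{\Delta_p}\omega\,\omega\,\ell^{2n}\,|dp_+'\,dp_-'|\le\frac{\ell^{2n+2}}{(n+1)^2}.$$

Cauchy's estimate with radius $d/(n+1)$ shows that $|f|\le d^{-2n}$ implies $|f''|\le2e^2(n+1)^2d^{-2n-2}$. The factors $(n+1)^2$ cancel, so

$$|f|\le\xi^n\quad\Longrightarrow\quad|\partial_z^2\,\mathcal I(Ff)|\le\xi^{n+1}.\tag{3.2}$$

The series $W=\sum c_n\xi^n$ obeys $W=\xi e^W$. Hence, if (3.1) holds up to order $n$, the coefficient of $\lambda^{2n}$ in $e^u$ is at most $c_{n+1}\xi^n$, and (3.2) gives the next order. As $W(1/e)=1$ and $2e^3<49$, we conclude that

$$\sum u_n\ \text{ converges for }7\ell<d,\qquad |u|\le(7\ell/d)^2.\tag{3.3}$$

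In case (b), $u$ vanishes to second order on the diagonal $p_+=p_-$. If $\partial_{p_+}\partial_{p_-}\psi_0=0$ and $F=\pm e^{\psi_0}$, then $\psi=\psi_0+u$ solves $\partial_{p_+}\partial_{p_-}\psi=\pm\partial_z^2e^\psi$ with the Cauchy data of $\psi_0$. It is the only holomorphic solution with these data, since the diagonal is non-characteristic.

**(ii) Analytic free fields.** Put

$$S=\{{\rm Re}\,q<-Y,\ |{\rm Im}\,q|<4\}.\tag{3.4}$$

From now on $C$ and $c$ denote positive constants that may change from line to line. For an analytic free field, large $Y$ and small $D$, we have $|e^{\Psi^\pm}|\le Ce^{c\,{\rm Re}\,q}$ on $S\times D$. Apply case (a) to (2.5). After increasing $Y$, the series converges uniformly on $S\times S\times D'$, where $D'$ is the concentric disc of half the radius. Its sum is holomorphic, satisfies (2.5), and differs from $\Psi_0$ by $O(e^{c\,{\rm Re}\,y})$. On a tube it is therefore a real solution of finite area with flux $a$.

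**(iii) Necessity of analyticity.** Suppose that the series of a smooth free field converges on a tube. We adapt Bernstein's argument for separately analytic functions.

The $\Psi_n$ are bounded in $C^2$ on compact sets. Thus $\Psi(\mu)=\sum\mu^n\Psi_n$ converges for $|\mu|<1$ and solves (1.2) with $\lambda^2=\mu$. For $0<\mu<1$ the equation is elliptic, so $\Psi(\mu)$ is real analytic in $(x,y,z)$.

Fix $y$ and a compact interval $J$ centred at $z_0$. Let $b_m(\mu,x)$ be the Chebyshev coefficients of $\Psi(\mu)$ as a function of $z\in J$. They are holomorphic in $\mu$ and uniformly bounded for $|\mu|\le3/4$. The closed sets

$$\{\mu\in[\tfrac14,\tfrac12]:\ |b_m(\mu,x)|\le Ne^{-m/N}\text{ for all }m,x\},\qquad N=1,2,\dots,$$

cover $[\frac14,\frac12]$, so by Baire's theorem one of them contains an interval. The two-constants theorem, in the disc $|\mu|<3/4$ slit along this interval, gives $|b_m(0,x)|\le Ce^{-cm}$.

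Hence $\Psi_0(x,y,\cdot)$ extends holomorphically to a neighbourhood of $J$, uniformly in $x$. The averages $\langle\Psi_0\rangle=ay+2h(0,z)$ at two values of $y$ show that $a$ is analytic. The Schwarz integral of $\Psi_0-ay=2\,{\rm Re}\,h$ over a circle then shows that $h$ is analytic. This proves (A).

## 4. Reconstruction of the free field

The necessity of the condition in (B) follows from sections 3(ii) and 3(iii). For sufficiency, assume that $a$ is positive and analytic, and put $\varphi=\Psi-a(z)y$. We will continue $\Psi$ to independent values of $q_\pm$ and read off $\Psi_0$ from (2.5). The use of complex characteristics for elliptic equations goes back to Lewy [12]. The difficulty here is to control the continuation up to the singular axis.

**(i) Boundedness of $\varphi$.** Only this step uses $\Psi_z\ne0$. Reflecting $z$ if necessary, assume $\Psi_z>0$. For a smooth probability density $\chi(z)$ of compact support write $f_\chi=\int\chi f\,dz$. Then

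$$\partial_+\partial_-\Psi_\chi=-\int\chi''e^\Psi dz.\tag{4.1}$$

On the $w$-disc the right side is an integrable density. By the theorem of Brezis and Merle [13], its Dirichlet potential $v$ has $e^{|v|}\in L^p$ for every finite $p$. We may write

$$\Psi_\chi=a_\chi y+v+{\rm Re}\,g,$$

with $g$ holomorphic on the punctured disc.

Jensen's inequality gives $|w|^{-2}e^{\Psi_\chi}\in L^1(d^2w)$. By Cauchy–Schwarz, $|w|^{a_\chi/2-1}|e^{g/2}|\in L^1$, so $e^{g/2}$ is meromorphic at $0$. Then $g'$ has at most a simple pole, and as $g$ is single valued it is regular. Since $a_\chi>0$, it follows that $|w|^{-2}e^{\Psi_\chi}\in L^p$ for some $p>1$.

Take $\chi$ supported to the right of $z_0$. To the left of its support we have $\Psi\le\Psi_\chi$. For a second density, supported between $z_0$ and the first, the source in (4.1) is therefore in $L^p$, and $v$ is bounded. Using monotonicity again, we get $e^\Psi\le Ce^{cy}$ for $z$ near $z_0$. Consequently $\varphi_\chi$ is bounded for every $\chi$ supported there.

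With this value of $c$ and a small $\delta$, put

$$\delta_j=e^{-cj/3},\qquad J_j=\Big\{|z-z_0|\le\delta+\sum_{i\ge j}\delta_i\Big\},\qquad N_j=\sup_{y=-j,\ z\in J_j}|\varphi|,$$

for large $j$. If $\chi$ is a fixed bump rescaled to width $\delta_j$ and supported in $J_j$, then $|\partial_+\partial_-\varphi_\chi|\le C\delta_j^{-2}e^{cy}$. The maximum principle gives $|\varphi_\chi|\le N_j+C\delta_j$ for $y\le-j$.

For $z\in J_{j+1}$, the value of $\Psi$ lies between two such averages, supported in $[z-\delta_j,z]$ and $[z,z+\delta_j]$. Both have $|a_\chi-a(z)|\le C\delta_j$. Hence

$$|\varphi|\le N_j+C(j+2)\delta_j\qquad\text{for }-j-1\le y\le-j,\ z\in J_{j+1}.$$

The increments are summable, so $\varphi$ is bounded on a tube.

**(ii) Analyticity near the axis.** Put $\rho=a(z)y/2$. We show that $\varphi$, as a function of $(\rho,x,z)$, extends holomorphically to a region

$$\Omega:\quad{\rm Re}\,\rho<-1/\epsilon,\quad|{\rm Im}\,\rho|<\epsilon,\quad|{\rm Im}\,x|<\epsilon,\quad|z-z_0|<\epsilon,$$

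where, for some holomorphic $b$ and some $\alpha>0$,

$$|\varphi-b(z)|\le Ce^{\alpha\,{\rm Re}\,\rho}.\tag{4.2}$$

We combine Angenent's parameter trick with the implicit function theorem in Morrey spaces [14].

Regard $(r,x,z)$, with $r=e^\rho$, as cylindrical coordinates on $\mathbb R^3$. The $z$-derivative at fixed $y$ becomes $\mathcal D=\partial_z+(a'/a)\,r\log r\,\partial_r$. For test functions $\zeta$ supported off the axis, (1.2) reads

$$\int\frac2a\left[\frac{a^2}4\varphi_r\zeta_r+\frac{\varphi_x\zeta_x}{r^2}+e^\varphi\Big(\mathcal D\varphi+\frac{2a'}a\log r\Big)\mathcal D\zeta\right]r\,dr\,dx\,dz=0.\tag{4.3}$$

This has the form ${\rm div}(A\nabla\varphi+B)=0$, with $A$ symmetric, bounded and uniformly positive, and $|B|\le C|\log r|$. The axis has zero capacity and $\varphi$ is bounded. Testing with $\varphi$ times squared cutoff functions therefore shows that $\varphi\in H^1_{\rm loc}$, and (4.3) holds across the axis.

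On the ball $\mathcal B$ of radius $R$ about the point $z_0$ of the axis, define

$$\|f\|_\alpha^2=\sup_{P,\,s}\ s^{-1-2\alpha}\int_{\mathcal B\cap B_s(P)}|f|^2 .$$

We use the De Giorgi–Nash theorem in the following form [15]. There is $\alpha_0\in(0,1)$, depending only on the ellipticity bounds, such that for $0<\alpha\le\alpha_0$ the solution $v=\mathcal Gf\in H_0^1(\mathcal B)$ of ${\rm div}(A\nabla v)={\rm div}f$ obeys $\|\nabla v\|_\alpha\le C\|f\|_\alpha$. By scaling, $C$ does not depend on $R$. The corresponding interior estimate gives $\|\nabla\varphi\|_{\alpha_0}<\infty$.

Fix $\alpha<\alpha_0$, and let $\mathcal X$ be the Banach space of complex $v\in H_0^1(\mathcal B)$ with $\|\nabla v\|_\alpha<\infty$. By Morrey's lemma $\mathcal X\subset C^\alpha$, and $\sup|v|\le CR^\alpha\|\nabla v\|_\alpha$.

Choose $\kappa\in C_0^\infty(\mathcal B)$ equal to $1$ near the centre. For small $t\in\mathbb R^3$ consider the diffeomorphisms

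$$g_t(r,x,z)=(re^{t_1\kappa},\ x+t_2\kappa,\ z+t_3\kappa).$$

The function $\varphi\circ g_t$ solves the pulled-back equation, with coefficients $A_t$ and $B_t$. In the frames $(\partial_r,r^{-1}\partial_x,\partial_z)$, the Jacobian matrix of $g_t$ extends to a holomorphic function of $t$ with values in $L^\infty$. The coefficients of (4.3) are analytic in $z$ and polynomial in $r\log r$ and $e^\varphi$, apart from one factor $\log r$ in $B$. Also $\log r\circ g_t=\log r+t_1\kappa$ and $\|\log r\|_\alpha<\infty$. Therefore

$$\mathcal F(t,v)=\mathcal G\left[A_t(\varphi+v)\nabla(\varphi+v)+B_t(\varphi+v)\right]$$

is a holomorphic map into $\mathcal X$ near the origin of $\mathbb C^3\times\mathcal X$, with $\mathcal F(0,0)=0$. Its derivative in $v$ at the origin is

$$v\mapsto v+\mathcal G\left[v\,(\partial_\varphi A\,\nabla\varphi+\partial_\varphi B)\right].$$

The second term has norm $O(R^\alpha)$. For small $R$, the small zeros of $\mathcal F$ thus form a holomorphic graph $v(t)$.

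For real $t\to0$, the gradient of $\varphi\circ g_t-\varphi$ is bounded in $\|\cdot\|_{\alpha_0}$ and tends to zero in $L^2$. It therefore tends to zero in $\|\cdot\|_\alpha$, so $v(t)=\varphi\circ g_t-\varphi$. For small $r$ this says

$$\varphi(\rho+t_1,\ x+t_2,\ z_0+t_3)=(\varphi+v(t))(\rho,x,z_0),$$

which provides the extension to $\Omega$. The right side is uniformly $C^\alpha$. Its value on the axis depends only on $t_3$ for real $t$, and hence for complex $t$. This gives (4.2).

**(iii) Continuation in $y$.** If $a$ is not constant, the $z$-width of $\Omega$ at fixed $y$ shrinks as $y\to-\infty$. We need a width independent of $y$.

Choose a small disc $D$ about $z_0$, near whose closure ${\rm Re}\,a\ge a_0>0$ and $|{\rm Im}\,a|\le\frac1{10}{\rm Re}\,a$. For real $y_*\ll0$ and $z_*\in D$, let $y_1$ be the number with real part $y_*$ for which $a(z_*)y_1$ is real. Then $|{\rm Im}\,y_1|\le|y_*|/10$. For some $\eta>0$ independent of $y_*$ and $z_*$, the set

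$$P_*:\quad|y-y_1|<\eta,\quad|{\rm Im}\,x|<\eta,\quad|z-z_*|<\eta/|y_*|$$

lies in $\Omega$. By (4.2) and Cauchy's estimates, after decreasing $\eta$, the functions $\varphi-b$, $\varphi_x$ and $\varphi_y$ are $O(e^{cy_*})$ on $P_*$.

Put $p_+=q_+-y_1/2$ and $p_-=y_1/2-q_-$, so that the diagonal is $y=y_1$. The solution of $\partial_+\partial_-\psi_0=0$ with the Cauchy data of $\Psi$ is

$$\psi_0=ay+\varphi(p_-,p_-,z)+\int_{p_-}^{p_+}(\partial_+\varphi)(p,p,z)\,dp.\tag{4.4}$$

On $U=\{|{\rm Re}\,p_\pm|<\eta/2,\ |p_+-p_-|<2|y_*|\}$ we have $\psi_0=ay+b+O(|y_*|e^{cy_*})$ and ${\rm Re}(ay)\le a_0y_*/2$. Apply case (b) of (3.3) on the disc $|z-z_*|<\eta/|y_*|$, with $\omega=Ce^{a_0y_*/4}$. On the disc of half that radius, $\ell/d\le Cy_*^2e^{a_0y_*/4}$, which is exponentially small.

For small $\eta'$ we thus obtain a holomorphic solution $ay+b+O(e^{cy_*})$ on the box

$$|{\rm Re}\,y-y_*|<\eta',\quad|{\rm Im}(y-y_1)|<|y_*|,\quad|{\rm Im}\,x|<\eta',\quad|z-z_*|<\eta'/|y_*|.$$

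It agrees with $\Psi$ where the box meets $P_*$.

These extensions are compatible. Given a point of a box, change ${\rm Im}\,y$ until $a(z)y$ is real. The new point has $|y-y_1|\le C\eta'$, so it lies in the box and in $P_*$. Two extensions therefore agree on an open part of the convex intersection of their boxes, and hence on all of it. In this way $\Psi$ extends holomorphically to

$${\rm Re}\,y\ll0,\quad|{\rm Im}\,y|<9,\quad|{\rm Im}\,x|<\eta',\quad z\in D,\tag{4.5}$$

with $\varphi=b+O(e^{c\,{\rm Re}\,y})$.

**(iv) Continuation in $x$.** Now take $p_\pm=q_\pm\in S$, with $S$ as in (3.4), so that the diagonal is $x=0$. By (4.5), $\partial_+\varphi=O(e^{c\,{\rm Re}\,q})$ there. The integral of $e^{c\,{\rm Re}\,q}|dq|$ along any segment in $S$ is $O(e^{-cY})$. Thus (4.4) gives $\psi_0=ay+O(1)$, and case (b) applies with $\omega=Ce^{a_0{\rm Re}\,q}$.

For large $Y$ we obtain a holomorphic solution on all of $S\times S\times D'$, equal to $ay+O(1)$. It agrees with $\Psi$ near $x=0$, and hence at all real points by analyticity. We continue to call it $\Psi$.

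**(v) The free field.** The following integral now converges, and we define

$$\Psi_0=\Psi+\partial_z^2\int_{-\infty}^{q_+}\!\!\int_{-\infty}^{q_-}e^\Psi\,dq_+'\,dq_-' .\tag{4.6}$$

Then $\partial_+\partial_-\Psi_0=0$. On a smaller disc, $\Psi_0-ay=h_+(q_+,z)+h_-(q_-,z)$ with $h_\pm$ bounded and holomorphic.

Periodicity in $x$ passes to $\Psi_0$, so $\partial_\pm h_\pm$ are bounded holomorphic functions of $e^{2q_\pm}$. They vanish at $e^{2q_\pm}=0$ because $h_\pm$ are bounded. Hence $h_\pm$ are themselves holomorphic functions of $e^{2q_\pm}$, regular at $0$. Reality also passes to $\Psi_0$, which is therefore an analytic free field of the form (2.2).

Let $\tilde\Psi$ be the sum of its series. Both $\Psi$ and $\tilde\Psi$ satisfy (2.5). Their difference $v$ is bounded and obeys

$$v=-\partial_z^2\,\mathcal I(Fv),\qquad F=\int_0^1e^{\tilde\Psi+sv}ds=O(e^{a_0{\rm Re}\,y}).$$

Iterating (3.2) gives $|v|\le\xi^n\sup|v|$ for every $n$, so $v=0$ near the axis. Finally, any free field that realizes $\Psi$ is analytic by (A). It then satisfies (2.5) on the complex domain and so equals (4.6). This completes the proof of (B).

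Letting ${\rm Re}\,q_-\to-\infty$ in (4.6) gives a practical formula,

$$h(e^{2q_+},z)+h(0,z)=\lim_{{\rm Re}\,q_-\to-\infty}(\Psi-ay).\tag{4.7}$$

The free field is determined by the restriction of $\Psi$ to a complex characteristic. The real limit $y\to-\infty$ gives only $a(z)$ and $h(0,z)$. By uniqueness, $\Psi$ is independent of $x$ exactly when $h$ is independent of $w$.

**(vi) Examples.** Both conditions on the flux can fail for solutions of finite area with $\Psi_z>0$. The cusp $e^\Psi=(1-z^2)/y^2$, for $-1<z<0$, has $a=0$.

Next define $r_1,r_2>0$ by $r_1r_2^2=e^{2y}$ and $2r_1-r_2=z$, and put $e^\Psi=4r_1r_2$. This is flat $\mathbb C^2$ with a circle action of weights $(2,-1)$. With $N=4r_1+r_2$ one finds

$$\Psi_z=\frac1N,\qquad\Psi_y=\frac{4r_1+2r_2}N,\qquad\Psi_{yy}=\frac{8r_1r_2z}{N^3}=-\partial_z^2e^\Psi .$$

The flux jumps from $2$ to $1$ at the fixed point $z=0$. There is a realization at every $z_0\ne0$ and none at $z_0=0$.

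Conversely, section 3(ii) shows that every positive analytic $a$ is the flux of a solution. If $a'<0$, then $\Psi_z=a'y+O(1)$ is positive near the axis, so varying cone angles do occur for Riemannian metrics (1.1).

## 5. Free field of the Atiyah–Hitchin metric

**(i) Theta function form.** Let $K,E$ be the complete elliptic integrals of modulus $k$, with $k'^2=1-k^2$ and $K'=K(k')$. Put

$$n=(\sin\theta\cos\psi,\ \sin\theta\sin\psi,\ \cos\theta),\qquad \nu=\log\tan\tfrac\theta2+i\psi .$$

Our $\nu$ is half that of [6]. Olivier's Toda frame for the metric [16], as given in equations (3.23)–(3.27) of [6], is

$$z=\frac{K^2}8\Big(k'^2+k^2n_1^2+n_2^2-\frac{2E}K\Big),\qquad e^\Psi=\frac{K^2}{16}\sin^2\theta\,\big|1+k'^2\sinh^2\nu\big|,\tag{5.1}$$

$$y+ix=\sqrt{1+k'^2\sinh^2\nu}\,\Big(Kn_3+\tanh\nu\int_0^K\frac{{\rm dn}^2t\,dt}{1-k^2\tanh^2\nu\ {\rm sn}^2t}\Big).\tag{5.2}$$

The integral is continued analytically. In this section $x,y,q_\pm$ refer to this frame. Up to discrete symmetries, $e^\Psi$ vanishes at $n=(0,k',k)$.

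Introduce sphero-conal coordinates, with $u$ real and $v\in K+i\mathbb R$:

$$n=\Big(\frac{ik}{k'}\,{\rm cn}\,u\,{\rm cn}\,v,\ \ \frac1{k'}\,{\rm dn}\,u\,{\rm dn}\,v,\ \ k\,{\rm sn}\,u\,{\rm sn}\,v\Big).\tag{5.3}$$

The zero is at $u=v=K$. The quadratic form $Q={\rm diag}(k^2,1,0)$ satisfies $k'^2+Q(n)={\rm dn}^2u+{\rm dn}^2v$. Its eigenvalues on $n^\perp$ are $k^2{\rm sn}^2u$ and $k^2{\rm sn}^2v$.

The real and imaginary parts of $m=\sin\theta\,(\sinh\nu,-i\cosh\nu,1)$ form an orthonormal basis of $n^\perp$. So $|Q(m)|$ is the difference of these eigenvalues, that is,

$$\sin^2\theta\,|1+k'^2\sinh^2\nu|={\rm dn}^2u-{\rm dn}^2v .$$

Now write $\tanh\nu={\rm sn}\,\beta$ and ${\rm sech}\,\nu={\rm cn}\,\beta$. The condition $n\cdot m=0$ is solved by $\beta=u+v+K+iK'$, because it reduces to the identity

$${\rm cn}\,u\,{\rm cn}\,v\,{\rm dn}(u+v)-{\rm dn}\,u\,{\rm dn}\,v\,{\rm cn}(u+v)=k'^2{\rm sn}\,u\,{\rm sn}\,v .$$

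Of the two null directions in $n^\perp$ this is the correct one, since it gives $\tanh\nu=-1/k$ at the zero.

Jacobi's formula for the complete integral of the third kind [17] evaluates the integral in (5.2) as $K-KZ(\beta)\,{\rm cn}\,\beta/({\rm sn}\,\beta\,{\rm dn}\,\beta)$, where $Z$ is his zeta function. We also have

$$\frac{{\rm dn}\,\beta}{{\rm cn}\,\beta}=-k\,{\rm sn}(u+v),\qquad Z(\beta)=Z(u+v)+\frac{{\rm sn}\,\beta\,{\rm dn}\,\beta}{{\rm cn}\,\beta}-\frac{i\pi}{2K}.$$

Up to the sign of the square root, the addition theorem for $Z$ then gives

$$y+ix=\frac{i\pi}2-K\big[Z(u+v)+k^2{\rm sn}\,u\,{\rm sn}\,v\,{\rm sn}(u+v)\big]=\frac{i\pi}2-K\big[Z(u)+Z(v)\big].$$

We choose the sign and origin so that $y+ix=K[Z(u)+Z(v)]$. Put $u=K(1+\sigma_1)$, $v=K(1+\sigma_2)$ and

$$L(\sigma,T)=\log\sum_{j\in\mathbb Z}e^{-\pi^2j^2T+i\pi j\sigma},\qquad T=\frac{K'}{\pi K}.\tag{5.4}$$

With primes on $L$ denoting $\partial_\sigma$, we have $L'=KZ(K+K\sigma)$. Since $dZ/du={\rm dn}^2u-E/K$, the solution becomes

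$$q_\pm=\frac{L'(\sigma_1)\pm L'(\sigma_2)}2,\qquad z=\frac{L''(\sigma_1)+L''(\sigma_2)}8,\qquad e^\Psi=\frac{L''(\sigma_1)-L''(\sigma_2)}{16}.\tag{5.5}$$

Other theta function descriptions of this metric appear in [18]. In particular, Ionaş also writes the holomorphic coordinate as a sum over two points of the elliptic curve.

**(ii) The free field.** The derivatives $L_j=\partial_\sigma^jL(0,T)$ are

$$L_2=K(k'^2K-E)<0,\qquad L_4=2k^2k'^2K^4,\qquad L_6=4(2k^2-1)K^2L_4 .\tag{5.6}$$

The heat equation $\partial_TL=L''+L'^2$ gives $\dot L_2=L_4+2L_2^2>0$ and $\dot L_4=L_6+8L_2L_4$. On the axis $z=L_2/4$, and this takes each negative value exactly once. The Jacobian of $(\sigma_1,\sigma_2,T)\mapsto(y,ix,z)$ there is $L_2^2\dot L_2/4\ne0$, so (5.5) can be inverted holomorphically.

Near $\sigma=0$ the even function $L''$ is holomorphic in $L'^2$. Hence

$$e^\Psi=q_+q_-\,\mathcal R(q_+,q_-,z),\qquad\mathcal R=\frac14\,\frac{L''(\sigma_1)-L''(\sigma_2)}{L'(\sigma_1)^2-L'(\sigma_2)^2},\tag{5.7}$$

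where $\mathcal R$ is holomorphic and $\mathcal R(0,0,z)=L_4/(8L_2^2)>0$. This leading coefficient agrees with (5.18) of [6].

On the tube with $w=y+ix$ the flux is $4$ and $\varphi$ is bounded. By (B), a realization exists at every $z_0<0$. In the present coordinates the integrals in (2.3) start at $q_\pm=0$, and (4.7) reads

$$e^{\Psi_0}=q_+q_-\,\frac{\mathcal R(q_+,0,z)\,\mathcal R(0,q_-,z)}{\mathcal R(0,0,z)}.$$

The characteristic $q_-=0$ is $\sigma_1=\sigma_2$, where $\mathcal R=L'''/(8L'L'')$. Define $\Phi(q,z)$ by eliminating $\sigma$ and $T$ from

$$q=L'(\sigma,T),\qquad4z=L''(\sigma,T),\qquad\Phi=L'''(\sigma,T).\tag{5.8}$$

The free field of the Atiyah–Hitchin metric is then

$$\boxed{\,e^{\Psi^\pm(q_\pm,z)}=-\frac{\Phi(q_\pm,z)}{4kk'K^2},\qquad\text{with }k\text{ fixed by }\ 4z=K(k'^2K-E).\,}\tag{5.9}$$

The square of the denominator is $8L_4=32z\,\partial_q\Phi(0,z)$. This proves (C).

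We can now locate the difficulty in [6]. At fixed $z$, the shift of $T$ in (5.8) is $-L_4\sigma^2/(2\dot L_2)+O(\sigma^4)$. Substituting gives

$$\Psi_0=\log(q_+q_-)+\log\frac{L_4}{8L_2^2}+\gamma(z)\,(q_+^2+q_-^2)+O(|q|^4),\tag{5.10}$$

$$\gamma=\frac1{L_2^2}\left[\frac{L_6}{6L_4}-\frac{L_6+8L_2L_4}{2(L_4+2L_2^2)}+\frac{L_4}{3L_2}\right].$$

By (5.6), $\gamma\to2/3$ as $k\to1$, so $\gamma$ is not identically zero.

Equation (5.19) of [6] takes the first two terms of (5.10) as the whole free field. That field does generate a metric with an extra $U(1)$ isometry, as observed there, and so cannot give Atiyah–Hitchin. However, the next term is harmonic and belongs to the free field, since the interaction starts only at order $q_+^2q_-^2$. This term breaks the extra isometry.

**(iii) Taub–NUT limit.** Put $\mu=1/T$, $s=-\mu\sigma$ and $\Lambda=\log\sum_je^{-\mu j^2+js}$. Poisson summation gives $L=-\mu\sigma^2/4+\Lambda$, up to a function of $T$. Equations (5.8) become

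$$s=2q+2\mu\Lambda_s,\qquad\mu=-8z+2\mu^2\Lambda_{ss},\qquad\Phi=-\mu^3\Lambda_{sss}.\tag{5.11}$$

Let $z$ lie in the unit disc about $z_0\ll0$, and put $\varepsilon=e^{8z_0+2|{\rm Re}\,q|}$. For $|s-2q|\le1$ and $|\mu+8z|\le1$,

$$\Lambda=2e^{-\mu}\cosh s-e^{-2\mu}(1+\cosh2s)+O(\varepsilon^3),$$

and the expansion may be differentiated. When $z_0^2\varepsilon$ is small, the first two equations of (5.11) therefore define a contraction. Its first iterate is

$$s=2q-32ze^{8z}\sinh2q,\qquad\mu=-8z+256z^2e^{8z}\cosh2q .$$

The function $\Phi$ is odd and $i\pi$-periodic in $q$, so it is divisible by $\sinh2q$. The maximum principle controls the quotient near the zeros. With $P=\partial_z^2(z^2e^{8z})$, we obtain

$$e^{\Psi^\pm}=-4ze^{4z}\sinh2q_\pm\,\Big[1-2P\,(2\cosh2q_\pm-1)+O(z^4\varepsilon^2)\Big].\tag{5.12}$$

In the coordinates $e^{2\hat q_\pm}=4\sinh^2q_\pm$, the leading term becomes

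$$\hat\Psi_0=2\hat y+\log4z^2+8z .$$

This is the Taub–NUT free field (4.21) of [6] with $m^2=1/4$. The two free fields thus approach each other, just as the metrics do.

Equation (5.12) also gives $\ell\le C|z|e^{4z+|y|}$ for real $y$ and $|x|\le\pi/2$, while $d=1$ at the centre of the disc. By (3.3), there is a constant $C$ such that the series converges throughout

$$z\le-C,\qquad|x|\le\pi/2,\qquad|y|\le4|z|-\log|z|-C .\tag{5.13}$$

The same contraction argument inverts (5.5) on this region. By analytic continuation, the sum equals the Atiyah–Hitchin potential on all of it.

As a check, expand (5.5) directly to first order in $e^{8z}$:

$$\Psi=\log\big(16z^2e^{8z}\sinh2q_+\sinh2q_-\big)-4P\cosh2q_+\cosh2q_-+\cdots .$$

The free field (5.12) contributes the logarithm and $-4P(\cosh2q_++\cosh2q_--1)$. The first interaction term of (2.5) is $-4P(\cosh2q_+-1)(\cosh2q_--1)$. Their sum reproduces the direct expansion.

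## 6. Conclusions and discussion

For rotational hyper–Kähler metrics of finite area near a line, the only obstruction to a free field realization lies in the flux. Saveliev's formula is a bijection from germs of analytic free fields onto germs of solutions $\Psi=a(z)y+O(1)$ with $a$ positive and analytic. Its inverse is (4.6). This is an $SU(\infty)$ counterpart of the local classification known in finite rank [4], and the requirement of analyticity along the Dynkin line has no analogue there.

At an ordinary point of a Toda frame the flux is $2$, and (2.5) is a classical Goursat problem. Every smooth rotational metric, including Dancer's deformations of the Atiyah–Hitchin space [19], therefore has a realization near each point where the Killing field does not vanish. What distinguishes Atiyah–Hitchin from Eguchi–Hanson and Taub–NUT is the presence of higher harmonics in its free field.

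These results concern a neighbourhood of the axis, and we have not constructed new complete metrics. It remains open which free fields generate complete metrics, and how the series should be modified at fixed points where the flux jumps.

## References

1. R. Bielawski, Math. Ann. 314 (1999) 505; A. Swann, "Twists versus modifications", arXiv:1512.06343.
2. C. Boyer and J. Finley, J. Math. Phys. 23 (1982) 1126; J. Gegenberg and A. Das, Gen. Rel. Grav. 16 (1984) 817.
3. A. Leznov and M. Saveliev, Lett. Math. Phys. 3 (1979) 489; Commun. Math. Phys. 74 (1980) 111.
4. K.S. Chou and T. Wan, Pacific J. Math. 163 (1994) 269; C.-S. Lin, J. Wei and D. Ye, Invent. Math. 190 (2012) 169; J. Mu, Y. Shi, T. Sun and B. Xu, arXiv:2302.13068; F. Li, J. Mu, Z. Nie, Y. Shi, C. Wei and B. Xu, arXiv:2611.11919.
5. M. Saveliev, Commun. Math. Phys. 121 (1989) 283; Theor. Math. Phys. 92 (1992) 1024; M. Saveliev and A. Vershik, Commun. Math. Phys. 126 (1989) 367.
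6. I. Bakas and K. Sfetsos, Int. J. Mod. Phys. A12 (1997) 2585, hep-th/9604003.
7. I. Bakas, "Remarks on the Atiyah–Hitchin metric", hep-th/9903256.
8. D. Fairlie, A. Leznov and R. Torres-Cordoba, arXiv:1103.4493.
9. S.-Y.A. Chang and H. Liu, arXiv:2609.37282.
10. T. Jeffres, R. Mazzeo and Y. Rubinstein, arXiv:1105.5216; H. Yin and K. Zheng, arXiv:1609.03111.
11. W. Walter, Amer. Math. Monthly 92 (1985) 115.
12. H. Lewy, Math. Ann. 101 (1929) 609.
13. H. Brezis and F. Merle, Comm. Partial Diff. Eq. 16 (1991) 1223.
14. S. Angenent, Proc. Roy. Soc. Edinburgh A115 (1990) 91; K. Gröger and L. Recke, NoDEA 13 (2006) 263.
15. G. Troianiello, *Elliptic Differential Equations and Obstacle Problems*, Plenum, 1987, chapter 2; J. Griepentrog and L. Recke, Math. Nachr. 225 (2001) 39.
16. M. Atiyah and N. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles*, Princeton University Press, 1988; D. Olivier, Gen. Rel. Grav. 23 (1991) 1349.
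17. E. Whittaker and G. Watson, *A Course of Modern Analysis*, Cambridge University Press, chapter 22.
18. A. Hanany and B. Pioline, hep-th/0005160; R. Ionaş, arXiv:0712.3598; D. Finley and J. McIver, Class. Quantum Grav. 27 (2010) 145001; P.M. Petropoulos, K. Sfetsos and K. Siampos, arXiv:1308.6583.
19. A. Dancer, Commun. Math. Phys. 158 (1993) 545.
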